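\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\La}{\Lambda}

\title{Beta-coalescents and L\'evy trees at a fixed level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~and N.~Berestycki showed that the genealogy at level 1 of a Brownian excursion is a time-change of Kingman's coalescent. We extend this to stable trees of every index $1<\alpha<2$: once the tree is biased by the power $2-\alpha$ of its local time at level 1, an explicit time-change produces the Beta$(2-\alpha,\alpha-1)$-coalescent. We then find all L\'evy trees, and all biases by a function of this local time, for which some time-change produces some $\La$-coalescent. The Brownian and stable examples and their elementary variants are the only ones. In particular, without a bias the construction works only for quadratic branching. We also deduce a Beta version of the duality of Bertoin and Goldschmidt.
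\end{abstract}

\section{Introduction and results}

Let $\La$ be a finite nonzero measure on $[0,1]$. The $\La$-coalescent \cite{pitman} is the Markov process on partitions of $\mathbb N$, started from singletons, in which any given $k$ blocks out of $n$ merge at rate
$$
\lambda_{n,k}=\int_{[0,1]} p^{k-2}(1-p)^{n-k}\La(dp).
$$
We write $\lambda_n=\sum_{k=2}^n\binom nk\lambda_{n,k}$. Kingman's coalescent is the case $\La=\delta_0$, and Beta-coalescents are the cases where $\La$ is a Beta distribution.

J.~and N.~Berestycki \cite[Theorem 1]{bb} constructed Kingman's coalescent from the excursions of a Brownian excursion above the deterministic level 1. They asked whether Beta-coalescents can be obtained from stable trees in the same way, and gave evidence that they cannot. In this paper we show that the construction does extend after a simple change of measure, and we determine exactly how far it extends.

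We first describe the construction for a general L\'evy tree \cite{duleg}. Throughout,
$$
\psi(u)=\beta_1u+\beta_2u^2+\int_0^\infty(e^{-ur}-1+ur)\,\pi(dr),\qquad \int_1^\infty\frac{du}{\psi(u)}<\infty,
$$
where $\beta_1,\beta_2\ge0$ and $\int (r\wedge r^2)\pi(dr)<\infty$. Let $\bN$ be the excursion measure of the associated height process $H$, which is continuous. Let $Z_x$ be the total local time of $H$ at level $x$, and put $\PP=\bN(\cdot\,|\sup H>1)$. Rank the excursions of $H$ above level 1 by decreasing height, and let $t_i$ be the starting time of the $i$th one. For $0\le u\le1$, put $i$ and $j$ in the same block of $\Pi_u$ when $H\ge u$ between $t_i$ and $t_j$. If $G\ge0$ has finite positive mean, $\PP^G$ denotes the biased law $G\cdot\PP/\E[G]$.

\begin{theorem}\label{T1}
Let $1<\alpha<2$ and $\psi(u)=u^\alpha$. Under $\PP^{Z_1^{2-\alpha}}$, the process $(\Pi_{U(t)},t\ge0)$ is the Beta$(2-\alpha,\alpha-1)$-coalescent, where
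\begin{equation}\label{U}
U(t)=\sup\Big\{s>0:\int_s^1\Gamma(\alpha+1)Z_u^{1-\alpha}\,du>t\Big\}.
\end{equation}
\end{theorem}

\begin{rmk}
At $\alpha=2$ the bias disappears, the Beta distribution becomes $\delta_0$, and the statement is Theorem 1 of \cite{bb}. The clock there is $\int 4/Z_u\,du$ because standard Brownian motion corresponds to $\psi(u)=2u^2$.
\end{rmk}

Our main result says that there are essentially no other examples. We say that $\Pi$ is a \emph{time-change of the $\La$-coalescent} if it can be coupled with a $\La$-coalescent $\kappa$ so that $\{\Pi_u:0\le u\le1\}=\{\kappa_t:t\ge0\}$. Nothing is assumed about the clock.

\begin{theorem}\label{T2}
Let $\psi$ be any branching mechanism as above, and let $g\ge0$ be any Borel function with $0<\E[g(Z_1)]<\infty$. Under $\PP^{g(Z_1)}$, the process $\Pi$ is a time-change of a $\La$-coalescent if and only if one of the following holds.
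\begin{enumerate}
\item $\pi=0$. In this case $g$ is arbitrary and $\La$ is a multiple of $\delta_0$.
\item For some $1<\alpha<2$, $c,C>0$, $\theta\ge0$ and $d\in\mathbb R$,
\begin{equation}\label{family}
\psi(u)=c(u+\theta)^\alpha+d(u+\theta)
\end{equation}
and $g(z)=Cz^{2-\alpha}e^{\theta z}$ for almost every $z>0$. In this case $\La$ is a multiple of the Beta$(2-\alpha,\alpha-1)$ distribution.
\end{enumerate}
In particular, under $\PP$ itself, $\Pi$ is a time-change of a $\La$-coalescent if and only if $\pi=0$.
\end{theorem}

In \eqref{family} we necessarily have $d\ge0$ if $\theta=0$, and $d=-c\theta^{\alpha-1}$ if $\theta>0$. We shall see that all the examples in the second case have the same reduced tree, up to a deterministic change of time.

By Theorem \ref{T2}, no function of $Z_1$ produces the Beta$(2-\alpha,\alpha)$-coalescent. It can nevertheless be found at level 1 if the bias may also depend on $Z$ at and above the level $\sigma=\sup\{u:\Pi_u\text{ has one block}\}$ of the most recent common ancestor. The same is true of every Beta-coalescent that comes down from infinity.

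\begin{prop}\label{P1}
Let $1<\alpha<2$, $\psi(u)=u^\alpha$ and $b>0$. Put
$$
G_b=Z_1^{1-b}\,Z_{\sigma-}^{\,b+1-\alpha}\exp\Big(-\frac{\Gamma(b)}{\Gamma(b-\alpha)}\int_\sigma^1Z_u^{1-\alpha}du\Big),
$$
so that $G_{\alpha-1}=Z_1^{2-\alpha}$ and $G_\alpha=Z_1^{1-\alpha}Z_{\sigma-}$. Define $U$ by \eqref{U}, with $\Gamma(\alpha+1)$ replaced by $\alpha(\alpha-1)\Gamma(b)/\Gamma(b+2-\alpha)$. Then $\E[G_b]=\E[Z_1^{2-\alpha}]$, and under $\PP^{G_b}$ the process $(\Pi_{U(t)},t\ge0)$ is the Beta$(2-\alpha,b)$-coalescent.
\end{prop}

We end with an application to duality. For $1<\alpha<2$ we write
$$
\gamma=\alpha-1,\qquad c_k=\frac{\Gamma(k-\alpha)}{\Gamma(2-\alpha)}\quad(k\ge2).
$$
Let $\bP$ be the law of the Galton--Watson tree in which each particle splits at rate 1, into $k\ge2$ particles with probability $\alpha c_k/k!$. Let $W$ be the limit of $e^{-\tau/\gamma}$ times the population at time $\tau$. After $m$ splits, each particle accounts through its descendants for a fraction of $W$. Let $F(m)$ be the ranked vector of these fractions.

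\begin{coro}\label{C1}
Under $\bP$ biased by $W^{2-\alpha}$, the chain $(F(m),m\ge0)$ is the time-reversed jump chain of the block frequencies of the Beta$(2-\alpha,\alpha-1)$-coalescent. In contrast, for almost every $z>0$, under $\bP(\cdot\,|W=z)$ it is not the corresponding chain of any $\La$-coalescent that comes down from infinity.
\end{coro}

\section{Previous results and discussion}

\subsection{Random levels and fixed levels}

Birkner et al.\ \cite{seven} showed that the stable continuous-state branching process, run forwards with the clock $\int Z^{1-\alpha}$, has a Beta$(2-\alpha,\alpha)$ genealogy. They also showed that only stable mechanisms give a Markovian frequency process under a clock built from the total mass. Berestycki, Berestycki and Schweinsberg \cite{bbs2} transferred the construction to the stable tree. Foucart and H\'enard \cite{fh} found the Beta$(2-\alpha,\alpha-1)$-coalescent in the stable process conditioned never to die out. For $\alpha<2$, these constructions sample the population at a random level, defined by the clock, and give the coalescent up to a finite time. Theorem \ref{T1} and Proposition \ref{P1} give the whole coalescent from a deterministic level.

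Theorem \ref{T2} is a fixed-level counterpart of the characterisation in \cite{seven}, but it calls for a different proof. Since the clock is arbitrary, only the order of the mergers can be used. Moreover $Z$ is not observed, so one has to rule out that averaging over $Z$ creates a Markov process. Theorem \ref{T1} shows that such averaging can indeed do so. The particular question raised in \cite{bb}, with $\psi(u)=u^\alpha$, no bias and $\La=\text{Beta}(2-\alpha,\alpha)$, can also be approached through the law of the last merger, since computed by H\'enard \cite{henard}.

Without a time-change, the genealogy of a sample at a fixed level is described by Harris, Johnston and Pardo \cite{hjp1} for heavy-tailed critical trees, and by Bocharov and Harris \cite{bh} for the Brownian excursion. The closest result to Theorem \ref{T1} in method is in \cite{hjp2}. There a stationary branching process with immigration, of index $\alpha<1$, is reversed from a fixed time and gives a time-changed Beta$(2-\alpha,\alpha)$-coalescent. Our Lemma \ref{L:rev} is a pathwise form of a known description of entrance laws of self-similar Markov processes; see Rivero \cite{rivero}. Biasing by a power of the total mass appears for Beta-coalescents in \cite[Theorem 1.2]{bbs1}, and for discrete models in \cite{huillet}.

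\subsection{Duality}

Bertoin and Goldschmidt \cite{bg} proved that for the Yule tree conditioned on $\{W=z\}$, the chain $F$ is the reversed jump chain of Kingman's coalescent. Section 2.3 of \cite{bb} asks for a Beta analogue. Corollary \ref{C1} shows that the literal analogue fails, and that a true statement is obtained by replacing conditioning with biasing.

\subsection{The method}

The proof of Theorem \ref{T2} writes the probabilities of sequences of mergers as iterated integrals. It uses two classical facts about such integrals: they span an algebra, and they determine the underlying path. These ideas go back to Chen \cite{chen}; see \cite{cl} for their use in identifying laws of random paths. The unknown function $g$ is eliminated by looking at the tree below a single very large merger. The functional equation that results is of the type solved by Gnedin and Pitman \cite{gp} for Gibbs partitions.

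\section{Stable construction of Beta-coalescents}

We use the following facts from \cite{duleg,duleg2}, valid for all $\psi$. We have $\bN(\sup H>x)=v(x)$, where $\int_{v(x)}^\infty du/\psi(u)=x$. Under $\bN$, the process $(Z_x,x>0)$ is Markov, with the transitions of the $\psi$-branching process. Given the tree below level $x$, the subtrees above $x$ and their roots form a Poisson measure with intensity $\ell^x\otimes\bN$. Here $\ell^x$ is the local time measure, of total mass $Z_x$. In particular, the ranked excursions above level 1 are rooted at independent samples from $\ell^1/Z_1$.

In this section $\psi(u)=u^\alpha$, so that $\pi(dr)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}r^{-1-\alpha}dr$. We need three more facts.

\begin{itemize}
\item[(a)] \emph{Scaling.} For $h>0$, the image of $\bN$ under $Z\mapsto(h^{-1/\gamma}Z_{hx},x>0)$ is $h^{-1/\gamma}$ times the law of $Z$ under $\bN$.
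\item[(b)] \emph{Lamperti representation} \cite{seven,kp}. Started from $z>0$ and run with the clock $\int Z^{1-\alpha}$, which diverges at extinction, $Z$ becomes $ze^{\xi_t}$. Here $\xi$ is a L\'evy process whose L\'evy measure is the image of $\pi$ under $r\mapsto\log(1+r)$. For $s<\alpha$ we have $E[e^{s\xi_t}]=e^{t\varphi(s)}$, where
$$
\varphi(s)=\int\big((1+r)^s-1-sr\big)\pi(dr)=\frac{\Gamma(\alpha-s)}{\Gamma(-s)}.
$$
In particular $\varphi(1)=0$.
\item[(c)] \emph{Lookdown description} (\cite[Theorem 14]{bbs2}, with \cite{dk,seven}). Given $(Z_x,x\le1)$, as $u$ decreases, $\Pi_u$ changes only through the following mechanism. At each jump level $x$ of $Z$, every block is marked independently with probability $\Delta Z_x/Z_x$, and the marked blocks merge.
\end{itemize}
The result quoted in (c) is stated for a forest with positive initial local time. We apply it to the forest above level $\varepsilon$ and let $\varepsilon\to0$.

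\subsection{Proof of Theorem \ref{T1}}

If $Z_h>0$, define $U_h(t)>0$ by $\int_{U_h(t)}^hZ_x^{1-\alpha}dx=t$ when this is possible, and put $X^h_t=\log(Z_h/Z_{U_h(t)-})$. Write $X=X^1$ and $\QQ=\PP^{Z_1^{2-\alpha}}$. The bias is integrable because $\E[Z_1]<\infty$.

\begin{lemma}\label{L:rev}
Under $\QQ$, the level $U_1(t)$ is defined for all $t$. For every measurable $\Phi\ge0$,
$$
\QQ[\Phi(X_s,s\le t)]=E[e^{\xi_t}\Phi(\xi_s,s\le t)].
$$
\end{lemma}

\begin{proof}
Let $\Phi_h=\Phi(X^h_s,s\le t)$, with $\Phi_h=0$ if $Z_h=0$ or if $U_h(t)$ is undefined. For $\phi\ge0$ with $\phi(0)=0$, put $m(\phi)=\int_0^\infty\phi(z)z^{\alpha-3}dz$, and choose $\phi$ with $0<m(\phi)<\infty$. The process $X^h$ is unchanged by the scaling in (a). The substitution $z=h^{1/\gamma}Z_1$ therefore gives
\begin{equation}\label{J1}
J:=\int_0^\infty\bN[\phi(Z_h)\Phi_h]\,dh=\int_0^\infty h^{-1/\gamma}\bN[\phi(h^{1/\gamma}Z_1)\Phi_1]\,dh=\gamma\, m(\phi)\,\bN[Z_1^{2-\alpha}\Phi_1].
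\end{equation}
The same computation without $\Phi$ shows that, for every $\phi$,
\begin{equation}\label{J2}
\int_0^\infty\bN[\phi(Z_x)]\,dx=\gamma\, m(\phi)\,\bN[Z_1^{2-\alpha}].
\end{equation}

We now compute $J$ with the change of variable $x=U_h(t)$. The new variable ranges over all levels with $Z_x>0$, and $dh=(Z_h/Z_x)^\gamma dx$. By the Markov property at level $x$ and (b), we have $Z_h=Z_xe^{\xi_t}$ and $X_s^h=\xi_t-\xi_{(t-s)-}$, for a copy $\xi$ independent of $Z_x$. This reversed process has the law of $(\xi_s,s\le t)$ and ends at $\xi_t$. By \eqref{J2},
\begin{align*}
J&=\gamma\,\bN[Z_1^{2-\alpha}]\;E\Big[e^{\gamma\xi_t}\Phi(\xi_s,s\le t)\int_0^\infty\phi(ze^{\xi_t})z^{\alpha-3}dz\Big]\\
&=\gamma\, m(\phi)\,\bN[Z_1^{2-\alpha}]\;E[e^{\xi_t}\Phi(\xi_s,s\le t)].
\end{align*}
Comparison with \eqref{J1} gives the formula. Taking $\Phi=1$ and using $\varphi(1)=0$ shows that $U_1(t)$ is defined $\QQ$-a.s.
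\end{proof}

Thus under $\QQ$, $X$ is a L\'evy process whose jumps $\log(1+r)$ have intensity $(1+r)\pi(dr)$. At the corresponding level, $\Delta Z/Z=p:=r/(1+r)$. For $b>0$, the image of $(1+r)^{\alpha-b}\pi(dr)$ under $r\mapsto p$ is $p^{-2}\La_b(dp)$, where
$$
\La_b(dp)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}\,p^{1-\alpha}(1-p)^{b-1}dp,\qquad
\La_b([0,1])=\frac{\alpha(\alpha-1)\Gamma(b)}{\Gamma(b+2-\alpha)}.
$$
Fact (c) is not affected by a bias depending on $Z_1$. So under $\QQ$, the process $\Pi_{U_1(t)}$ is given by the Poisson construction \cite{pitman} of the $\La_{\alpha-1}$-coalescent. The total mass of $\La_{\alpha-1}$ is $\Gamma(\alpha+1)$, and Theorem \ref{T1} follows. \qed

\subsection{Proof of Proposition \ref{P1}}

By Lemma \ref{L:rev} and (c), the process
$$
D_t=\exp\big(-(b+1-\alpha)X_t-t\varphi(\alpha-b)\big)
$$
is a $\QQ$-martingale in the filtration of $(X_t,\Pi_{U_1(t)})$. Let $\QQ_b$ be the law of this pair which has density $D_t$ up to each time $t$. Under $\QQ_b$ the jumps of $X$ have intensity $(1+r)^{\alpha-b}\pi(dr)$, and the marking rule is unchanged. So $\Pi_{U_1(t)}$ is a $\La_b$-coalescent.

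Let $T$ be the first time at which there is one block. Both coalescents come down from infinity \cite{schw}, so $T<\infty$ under $\QQ$ and under $\QQ_b$. By optional stopping, $\QQ_b=D_T\cdot\QQ$ on the past of $T$. Finally $U_1(T)=\sigma$, so $Z_1^{2-\alpha}D_T=G_b$. \qed

\section{Proof of Theorem \ref{T2}}

\subsection{The reduced tree and iterated integrals}\label{S:red}

The reduced tree consists of the ancestors of the points at level 1. We index the level $u<1$ by the time $y=v(1-u)$, which runs from $y_0=v(1)$ to $\infty$. Let $Y_y$ be the number of particles at time $y$, and put
$$
\chi(y)=\frac y{\psi(y)},\qquad\omega_k(dy)=|\psi^{(k)}(y)|\,\psi(y)^{k-2}dy\quad(k\ge2).
$$
By \cite[Theorem 2.7.1]{duleg}, under $\PP$ the reduced tree is a branching process started from one particle. Each particle splits into $k$ particles at rate $\chi(y)^{k-1}\omega_k(dy)/k!$, and the total rate is $-d\log\chi(y)$.

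By \cite[Theorem 4.2]{duleg2}, the $\ell^1$-mass above a vertex is the limit of $1/y$ times its number of descendants at time $y$. In particular $Z_1=\lim Y_y/y$. Given the sizes and times of the splits, the particle that splits is chosen uniformly each time. So the proportion of particles descending from a vertex is a bounded martingale, and its limit is the $\ell^1/Z_1$-mass above that vertex. The law of the set of values of $\Pi$ therefore depends only on the law of the \emph{ranked shape}, that is, the reduced tree with the order of its splits but not their times.

A \emph{word} is a finite sequence $w=k_1\cdots k_m$ of integers $k_i\ge2$, and $k^m$ is the letter $k$ repeated $m$ times. We put $n_0=1$ and $n_i=n_{i-1}+k_i-1$, and call $|w|=n_m-1$ the \emph{weight} of $w$. For any family $(\omega_k)$ of measures with densities, define
$$
I_w(x,y)=\int_{x<y_1<\dots<y_m<y}\omega_{k_1}(dy_1)\cdots\omega_{k_m}(dy_m),\qquad I_\emptyset=1.
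$$
The product $I_wI_{w'}$ is the sum of $I_{w''}$ over all ways of interleaving $w$ and $w'$, whatever the family $(\omega_k)$. We call this the shuffle rule. In particular $I_k^m=m!\,I_{k^m}$ and $I_w\le\prod_iI_{k_i}$.

Multiplying the rates and the survival probabilities, we find the probability that the splits before time $y$ have sizes $k_1,\dots,k_m$ and occur in $dy_1,\dots,dy_m$. It equals
\begin{equation}\label{dens}
\frac{\chi(y)^{n_m}}{\chi(y_0)}\prod_{i=1}^m\frac{n_{i-1}}{k_i!}\,\omega_{k_i}(dy_i).
\end{equation}
We apply the Markov property at the $m$th split. Under $\PP^{g(Z_1)}$, the probability that the sequence of split sizes begins with $w$ is
\begin{equation}\label{hist}
\int_{y_0<y_1<\dots<y_m}h_{n_m}(y_m)\,\frac{\chi(y_m)^{n_m}}{\chi(y_0)}\prod_{i=1}^m\frac{n_{i-1}}{k_i!}\,\omega_{k_i}(dy_i),
\end{equation}
where $h_n(y)=\E[g(Z_1)\,|\,Y_y=n]/\E[g(Z_1)]$. The following proposition is the main step. It uses nothing about the functions $h_n$ except that they are nonnegative.

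\begin{prop}\label{key}
Assume $\pi\neq0$, and let $\La$ come down from infinity. Suppose there are Borel functions $h_n\ge0$ with the following property: for every nonempty word $w$, the probability that the merger sizes of the $\La$-coalescent, read backwards from the last merger, begin with $w$ is given by \eqref{hist}. Then for some $1<\alpha<2$, $\psi$ has the form \eqref{family} and $\La$ is a multiple of the Beta$(2-\alpha,\alpha-1)$ distribution.
\end{prop}

The proof occupies Sections \ref{S:large}--\ref{S:psi}. We begin by rewriting the hypothesis. Put
$$
L(w)=\prod_{i=1}^m\frac{\lambda_{n_i,k_i}}{\lambda_{n_i}},\qquad L(\emptyset)=1.
$$
Let $\varpi_n$ be the probability that the coalescent has exactly $n$ blocks at some time. By the strong Markov property, the probability in the proposition is
$$
\varpi_{n_m}L(w)\prod_i\binom{n_i}{k_i}=\varpi_{n_m}\,n_m!\,L(w)\prod_i\frac{n_{i-1}}{k_i!}.
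$$
Since $\pi\ne0$, every $\omega_k$ has a positive density. So \eqref{hist} is positive either for all words of a given weight or for none. It is positive for arbitrarily large weights, and hence, by taking initial segments of $2^m$, for all weights. Thus all $\varpi_n$ and all $\lambda_{n,k}$ are positive. We obtain Borel functions $M_n\ge0$ such that, for all $w$ and $k$,
\begin{equation}\label{main}
L(wk)=\int_{y_0}^\infty I_w(y_0,y)\,M_{|w|+k}(y)\,\omega_k(dy).
\end{equation}

\subsection{The tree below a large merger}\label{S:large}

In \eqref{main} the unknown function depends on the weight. We now obtain a single measure which represents words of all weights. Put
$$
\ell_i(n)=\lambda_{n,n-i},\qquad C_i(n)=n^{i-1}\ell_i(n)/\ell_1(n).
$$
For $k\ge3$ we have $\omega_k(dy)=\psi(y)^{-2}\int(r\psi(y))^ke^{-ry}\pi(dr)\,dy$. Let $\mu_n$ be the image of the measure
$$
\frac{\lambda_n}{n\,\ell_1(n)}\,M_n(y)\,\psi(y)^{-2}(r\psi(y))^ne^{-ry}\,\pi(dr)\,dy\qquad(y>y_0)
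$$
under $(y,r)\mapsto(y,a)$, where $a=n/(r\psi(y))$. Taking $k=n-|w|$ in \eqref{main} gives
\begin{equation}\label{mun}
\int a^{|w|}I_w(y_0,y)\,d\mu_n=C_{|w|}(n)\,L(w)\qquad(|w|\le n-3).
\end{equation}

\begin{lemma}\label{L:C}
There are a constant $K$ and a subsequence along which $C_i(n)\to C_i$ for every $i\ge1$, with $0<C_i\le K2^i\,i!$.
\end{lemma}

\begin{proof}
Let $r_i(n)=\ell_{i+1}(n)/\ell_i(n)$. By the Cauchy--Schwarz inequality, $r_i(n)$ is nondecreasing in $i$. From the definition of the rates,
\begin{equation}\label{cons}
\ell_i(n-1)=\ell_i(n)\,(1+r_i(n)).
\end{equation}
By \eqref{mun} with $w=2^i$ and the Cauchy--Schwarz inequality, the sequence $i!\,L(2^i)\ell_i(n)$ is log-convex for $0\le i\le n-3$. This says that $q_ir_i(n)$ is nondecreasing in $i$, where
$$
q_i=(i+1)\frac{\lambda_{i+2,2}}{\lambda_{i+2}}\le\frac2{i+2}.
$$
As $q_i\to0$, there are $j\ge1$ and $\delta>0$ with $q_j=(1+\delta)q_{j+1}$. So $r_{j+1}(n)\ge(1+\delta)r_j(n)$ for large $n$. By \eqref{cons}, $r_j(n-1)=r_j(n)(1+r_{j+1}(n))/(1+r_j(n))$, whence
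$$
\frac1{r_j(n)}-\frac1{r_j(n-1)}\ge\frac{\delta}{1+(1+\delta)r_j(n)}.
$$
It follows that $r_j(n)$ is bounded, and then that $r_1(n)\le r_j(n)=O(1/n)$. By \eqref{cons} again, $\ell_1(m)\le K\ell_1(n)$ for $m=\lceil n/2\rceil$ and some constant $K$.

Inserting $1=(p+(1-p))^{n-m}$ in the integral defining $\ell_1(m)$ shows that $\ell_1(m)\ge\binom{n-m}{i-1}\ell_i(n)$. Hence $\limsup_nC_i(n)\le K2^{i-1}(i-1)!$.

Finally, $\sum_n\ell_1(n)\le\La([0,1])<\infty$. By \eqref{cons} and Raabe's test, $nr_1(n)\ge1/2$ for infinitely many $n$. For these $n$ we have $C_i(n)=\prod_{l=1}^{i-1}nr_l(n)\ge2^{1-i}$. A diagonal extraction concludes the proof.
\end{proof}

To take a limit of $\mu_n$ we need a suitable space. A \emph{path} consists of numbers $0\le s_-\le s_+$ and $0\le f_0\le s_+^2$, and of nonnegative functions $\rho_k\in L^2(\mathbb R_+)$, $k\ge2$. These functions vanish outside $(s_-,s_+)$, and $\rho_2=1$ on this interval. We require that
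\begin{equation}\label{p1}
\int_0^s\rho_k\le(k-2)!\,s^{k-1}\quad(s\ge0),\qquad\int\rho_k^2\le(2k-4)!\,s_+^{2k-3},
\end{equation}
and that, in the sense of distributions on $(s_-,s_+)$,
\begin{equation}\label{p2}
(\rho_3f)'=2s\rho_3-\rho_4,\qquad\text{where }f(s)=f_0+\int_{s_-}^s(x-\rho_3(x))\,dx.
\end{equation}
Let $\cX$ be the set of paths, with the topology of convergence of $s_\pm$ and $f_0$ and of weak convergence of each $\rho_k$. Under such convergence, with $s_+$ bounded, $f$ converges locally uniformly. So \eqref{p1} and \eqref{p2} are preserved, and each set $\{s_+\le R\}$ is compact and metrisable.

On $\cX$, iterated integrals refer to the measures $\rho_k(s)ds$. We write $I_w=I_w(s_-,s_+)$ and $S=I_2=s_+-s_-$. Each $I_w$ is continuous on $\cX$, since tensor products of bounded weakly convergent sequences converge weakly.

A pair $(y,a)$ defines a path as follows. For $x\in[y_0,y]$ put $s=a\psi'(x)$, and
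$$
\rho_k(s)=a^{k-2}\,\frac{|\psi^{(k)}(x)|\,\psi(x)^{k-2}}{\psi''(x)},\qquad f(s)=a^2\psi(x)\psi''(x).
$$
Then $\rho_k(s)ds=a^{k-1}\omega_k(dx)$, so that $I_w=a^{|w|}I_w(y_0,y)$. Differentiation gives \eqref{p2}. The bound on $f_0$ holds because $\psi(x)\le x\psi'(x)$ and $x\psi''(x)\le\psi'(x)$.

The first bound in \eqref{p1} is clear for $k=2$. For $k\ge3$ it follows from $\psi(x')\le x'\psi'(x)$ for $x'\le x$, together with
$$
\int_0^xt^{k-2}|\psi^{(k)}(t)|\,dt\le(k-2)!\int r(1-e^{-rx})\,\pi(dr)\le(k-2)!\,\psi'(x).
$$
The second bound follows from the first, because $\rho_k^2\le\rho_{2k-2}$ by the Cauchy--Schwarz inequality. We may thus regard $\mu_n$ as a measure on $\cX$.

\begin{lemma}\label{L:mu}
There is a nonzero measure $\mu$ on $\{S>0\}\subset\cX$ with the following properties. We have $\int Ss_+^i\,d\mu<\infty$ for all $i\ge0$. Each $I_w$ is $\mu$-essentially bounded. For every word $w$ with at least three letters,
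\begin{equation}\label{mu}
\int I_w\,d\mu=C_{|w|}L(w).
\end{equation}
\end{lemma}

\begin{proof}
For each $k\ge2$ there is $K_k$ such that every path coming from a pair $(y,a)$ satisfies
$$
Ss_+^{k-2}\le K_k(S^{k-1}+I_k).
$$
Indeed, by homogeneity we may take $a=1$. For $y\ge y_0+1$ the ratio $s_+/S$ is bounded. For $y\le y_0+1$, $s_+$ is bounded above and $\rho_k$ is bounded below.

By \eqref{mun} and Lemma \ref{L:C}, along the subsequence each moment of $s_+$ under $S\mu_n$ stays bounded, including the total mass. So along a further subsequence $S\mu_n$ converges weakly to a finite measure $\tilde\mu$. The integrals of continuous functions bounded by a polynomial in $s_+$ also converge.

By \eqref{p1}, $I_k\le S^{1/2}((2k-4)!\,s_+^{2k-3})^{1/2}$. So if $w$ has at least three letters, then $I_w/S$, extended by $0$ on $\{S=0\}$, is such a function. Hence $\mu=S^{-1}\mathbf 1_{\{S>0\}}\tilde\mu$ satisfies \eqref{mu}, and in particular $\mu\neq0$.

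It remains to bound $I_k$. For the word $k^m$ we have $\lambda_{n_l,k}/\lambda_{n_l}\le\binom{n_l}k^{-1}\le(2/l)^k$, so $L(k^m)\le2^{km}m!^{-k}$. Also $(m(k-1))!\le(k-1)^{m(k-1)}m!^{k-1}$. Hence, for $m\ge3$,
$$
\int I_k^m\,d\mu=m!\,C_{m(k-1)}L(k^m)\le K\big(2^k(2k-2)^{k-1}\big)^m.
$$
Letting $m\to\infty$ shows that $I_k$ is essentially bounded, and therefore so is every $I_w$.
\end{proof}

\subsection{Identification of $\La$}\label{S:La}

We cut the path at a point $x$ and use the product form of $L$. Let $\hat\mu$ be the finite measure $\mu(d\mathbf p)\mathbf 1_{\{s_-<x<s_+\}}dx$ on pairs $(\mathbf p,x)$. Put
$$
A_i=I_{2^i}(s_-,x)=\frac{(x-s_-)^i}{i!},\qquad B_w=I_w(x,s_+),\qquad\cF=\sigma(B_w:w\text{ a word}).
$$
These variables are bounded, and $B_2=s_+-x>0$.

The measure $\rho_k(s_+-u)\mathbf 1_{\{0<u<B_2\}}du$ has bounded support, and its $j$th moment is $j!\,B_{k2^j}$. So it is $\cF$-measurable. By Lebesgue differentiation, $\rho_k=\rho_k(x)$ is $\cF$-measurable up to null sets. So is the right derivative of $\rho_k$ at $x$, whenever $\rho_k$ has a locally Lipschitz version. Define
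$$
\Psi_i=\hat\mu[A_i\,|\,\cF]/L(2^i)\in(0,\infty),\qquad\text{so that }\Psi_0=1.
$$

\begin{lemma}\label{L:beta}
The measure $\La$ is a multiple of the Beta$(2-\alpha,b)$ distribution, for some $1<\alpha<2$ and $b>0$. Moreover, with $\eta=\rho_3/c_3$, we have $\hat\mu$-a.e.
\begin{equation}\label{gibbs}
\rho_k=c_k\eta^{k-2},\qquad\Psi_i=b(b+1)\cdots(b+i-1)\,\eta^i.
\end{equation}
\end{lemma}

\begin{proof}
If $w$ has at least two letters, then \eqref{mu} gives
$$
\frac{\hat\mu[A_i\rho_kB_w]}{L(2^ik)}=C_{i+k-1+|w|}\,\frac{L(2^ikw)}{L(2^ik)}.
$$
The right-hand side depends on $(i,k)$ only through $n=i+k$. By the shuffle rule, the $B_w$ span an algebra of bounded functions, and $B_2^2B_w$ is a combination of words with at least two letters. By the monotone class theorem, the restriction to $\cF$ of the finite measure $B_2^2A_i\rho_k\,\hat\mu/L(2^ik)$ depends only on $n$.

Recall that $L(2^ik)=L(2^i)\lambda_{n,k}/\lambda_n$. Comparing $(i,k)$ with $(n-2,2)$, we obtain almost everywhere
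$$
\lambda_{n,k}=\rho_k\,\Psi_{n-k}\,R_n\quad(2\le k\le n),\qquad\text{where }R_n=\lambda_{n,2}/\Psi_{n-2}.
$$
Fix a pair $(\mathbf p,x)$ at which all these relations hold. Then every $\rho_k$ is positive, and the identity $\lambda_{n,k}=\lambda_{n+1,k}+\lambda_{n+1,k+1}$ becomes
$$
\frac{R_{i+k}}{R_{i+k+1}}=\frac{\rho_{k+1}}{\rho_k}+\frac{\Psi_{i+1}}{\Psi_i}\qquad(i\ge0,\ k\ge2).
$$
Compare $(i+1,k)$ with $(i,k+1)$. The two sequences of ratios on the right are positive arithmetic progressions with the same difference $\eta\ge0$. Also,
$$
\frac{\lambda_{k+1,k+1}}{\lambda_{k,k}}=\frac{\rho_{k+1}/\rho_k}{\rho_{k+1}/\rho_k+\Psi_1},
$$
and the numbers $\lambda_{k,k}$ are the moments of $\La$.

If $\eta=0$, this ratio is a constant in $(0,1)$. Then $\La$ is a point mass in $(0,1)$, which does not come down from infinity. So $\eta>0$, and we may write $\rho_{k+1}/\rho_k=\eta(k-\alpha)$ and $\Psi_{i+1}/\Psi_i=\eta(i+b)$, with $\alpha<2$ and $b>0$. This gives \eqref{gibbs}. The ratio of moments is $(k-\alpha)/(k-\alpha+b)$, so $\La$ is a multiple of the Beta$(2-\alpha,b)$ distribution. In particular $\alpha$ and $b$ do not depend on $(\mathbf p,x)$. Such a coalescent comes down from infinity only if $\alpha>1$ \cite{schw}.
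\end{proof}

\begin{lemma}\label{L:b}
We have $b\in\{\alpha-1,\alpha\}$. With $q=(1-b)/\gamma$,
\begin{equation}\label{Lw}
L(w)=\frac{\Gamma(b)}{\Gamma(|w|+b)}\prod_{i=1}^m\frac{\alpha c_{k_i}}{n_i+q}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\eta$ is regular along $\mu$-almost every path. By \eqref{p1} and \eqref{gibbs},
$$
\int_{s_-}^s\eta^{k-2}\le s^{k-1}(k-2)!/c_k.
$$
Since $(k-2)!/c_k$ grows polynomially in $k$, taking $k$th roots gives $\eta(s)\le s$ a.e. Then $f'=s-(2-\alpha)\eta\ge\gamma s$, so $f>0$ on $(s_-,s_+]$. By \eqref{p2}, $\eta f$ is Lipschitz. So $\eta$ has a locally Lipschitz version on $(s_-,s_+]$, and
$$
f\eta'=2s\eta-(3-\alpha)\eta^2-\eta\big(s-(2-\alpha)\eta\big)=\eta(s-\eta)\ge0.
$$
Being nondecreasing and bounded, $\eta$ is absolutely continuous on $[s_-,s_+]$.

For $1\le i<m$, the function $x\mapsto A_i\eta^{m-i}B_2$ vanishes at both ends of the path. We integrate its derivative against $\hat\mu$ and get
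$$
\hat\mu[A_{i-1}\eta^{m-i}B_2]+(m-i)\,\hat\mu[A_i\eta^{m-i-1}\eta'B_2]=\hat\mu[A_i\eta^{m-i}].
$$
All terms are nonnegative, and the right-hand side is finite because $\eta\le s_+$. By \eqref{gibbs}, $\hat\mu[A_i|\cF]=e_i\eta^i$, where $e_i=L(2^i)\,b(b+1)\cdots(b+i-1)$. Therefore
$$
\frac{e_{i-1}}{e_i}\,\hat\mu[\eta^{m-1}B_2]+(m-i)\,\hat\mu[\eta^{m-1}\eta'B_2]=\hat\mu[\eta^m].
$$
As $m$ is arbitrary and $\hat\mu[\eta^{m-1}B_2]>0$, the ratio $e_{i-1}/e_i$ is an affine function of $i\ge1$. Taking $n=i+1$, this means that for some constants $x_0,x_1$,
\begin{equation}\label{aff}
\lambda_n=\lambda_{n,2}\,(n+b-2)(x_1n+x_0)\qquad(n\ge2).
\end{equation}

Every $\La$-coalescent satisfies $\lambda_{n+1}-\lambda_n=n\lambda_{n+1,2}$. Here $\lambda_{n+1,2}/\lambda_{n,2}=(n+b-2)/(n+b-\alpha)$. So \eqref{aff} gives
$$
(n+b-1)(x_1n+x_1+x_0)-(n+b-\alpha)(x_1n+x_0)=n.
$$
Hence $x_1=1/\alpha$ and $x_0=q/\alpha$. The relation $\lambda_2=\lambda_{2,2}$ now reads $b(2+q)=\alpha$, that is, $(b-\alpha)(b-\alpha+1)=0$.

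Finally, $\lambda_{n,k}/\lambda_{n,2}=c_k\Gamma(n-k+b)/\Gamma(n-2+b)$. Together with \eqref{aff} this gives
$$
\frac{\lambda_{n_i,k_i}}{\lambda_{n_i}}=\frac{\alpha c_{k_i}}{n_i+q}\cdot\frac{\Gamma(n_{i-1}-1+b)}{\Gamma(n_i-1+b)},
$$
and the product telescopes to \eqref{Lw}.
\end{proof}

\subsection{Identification of $\psi$}\label{S:psi}

We now return to the exact identity \eqref{main}. Let $I^*_w$ denote the iterated integrals of the measures $\alpha c_kt^{k-2}dt$. Let $\Theta$ be a random variable with $P(\Theta\le t)=t^{q+1}$ on $(0,1]$. Thus $\Theta=0$ when $b=\alpha$, since then $q=-1$. Integrating first over $\Theta$, and then over $t_1,t_2,\dots$ in turn, shows that the product in \eqref{Lw} equals $E[I^*_w(\Theta,1)]$.

By \eqref{main} with $k=2$, for each $j\ge1$ there is therefore an absolutely continuous measure $\nu_j$ on $(y_0,\infty)$ such that
\begin{equation}\label{rep}
\int I_w(y_0,y)\,\nu_j(dy)=E[I_w^*(\Theta,1)]\qquad(|w|=j).
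\end{equation}
It is nonzero because the right-hand side is positive.

Let $P$ be a polynomial in the iterated integrals which is homogeneous of weight $j$, and suppose that it vanishes a.s.\ on $I^*(\Theta,1)$. We expand $P^2$ by the shuffle rule and apply \eqref{rep}, which gives $\int P^2d\nu_{2j}=0$. So $P$ vanishes on $I(y_0,y)$ for a set of $y$ of positive Lebesgue measure. By analyticity it vanishes for all $y>y_0$.

Put $J_k=(k-1)I_k/(\alpha c_k)$, and $J_{3,2}=\int J_3\,dJ_2$, which is a constant multiple of the integral of the two-letter word $(3,2)$. On $I^*(\Theta,1)$ we have $J_k=1-\Theta^{k-1}$, and one checks that
\begin{equation}\label{rel}
6J_{3,2}=3J_2J_3-J_2^3,\qquad4J_2J_4=3J_3^2+J_2^4,
\end{equation}
and that $J_3=J_2^2$ if $b=\alpha$. The same relations therefore hold for $I(y_0,y)$.

Use $z=J_2=(\psi'(y)-\psi'(y_0))/\alpha$ as the variable. Differentiating the first relation gives $zJ_3'-J_3=z^2$, so $J_3=z^2+2t_0z$ for a constant $t_0$. We have $t_0>0$, because $\psi'''(y_0)\ne0$. This excludes $J_3=J_2^2$, and so $b=\alpha-1$.

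The second relation gives $J_4=t^3-t_0^3$, where $t=t_0+z$. Differentiating $J_3$ and $J_4$, we get
$$
\frac{|\psi'''|\,\psi}{\psi''}=(2-\alpha)\,t,\qquad\frac{\psi^{(4)}\psi^2}{\psi''}=(2-\alpha)(3-\alpha)\,t^2.
$$
Hence
$$
\Big(\frac{\psi''}{|\psi'''|}\Big)'=\frac{\psi''\psi^{(4)}}{(\psi''')^2}-1=\frac1{2-\alpha}.
$$
So $\psi''/|\psi'''|=(y+\theta)/(2-\alpha)$ for a constant $\theta$. By analyticity this holds for all $y>0$, and therefore $\theta\ge0$. It follows that $\psi''=c\alpha\gamma(y+\theta)^{\alpha-2}$ for some $c>0$. Since $t'=\psi''/\alpha$, we have $t=c(y+\theta)^\gamma+d$. Finally $\psi=(y+\theta)\,t$, which is \eqref{family}. This proves Proposition \ref{key}. \qed

\subsection{Identification of $g$}

Let $\psi$ be given by \eqref{family}, and put $t(y)=c(y+\theta)^\gamma+d$. Then
$$
\omega_k(dy)=\alpha c_kt^{k-2}dt,\qquad\chi(y)=\frac{y}{y+\theta}\cdot\frac1{t(y)}.
$$
In the time $\tau=\log(t(y)/t(y_0))$, the Galton--Watson law $\bP$ is given by \eqref{dens} with $\chi$ replaced by $1/t$. So up to time $y$, the law of the reduced tree has density $(1+\theta/y_0)(1+\theta/y)^{-Y_y}$ with respect to $\bP$.

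Under $\bP$ we have $Y_y/y\to c'W$, where $c'=(c/t(y_0))^{1/\gamma}$. The density is a bounded martingale, and it converges to a multiple of $e^{-\theta c'W}$. We conclude that $Z_1=c'W$, and that
\begin{equation}\label{gw}
\text{under $\PP^{g(Z_1)}$, the reduced tree has law $\bP^{\tilde g(W)}$, where }\tilde g(z)=g(c'z)e^{-\theta c'z}.
\end{equation}

The case $\psi(u)=u^\alpha$ gives the well-known formula $\bE[e^{-\lambda W}]=1-(1+\lambda^{-\gamma})^{-1/\gamma}$ (see \cite[Lemma 2.2]{bbs1}). So $\bE[W]=1$, and the size-biased version of $W$ has Laplace transform $(1+\lambda^\gamma)^{-\alpha/\gamma}$. It therefore has the law of $V^{1/\gamma}\Sigma$. Here $V$ is Gamma$(\alpha/\gamma)$, and $\Sigma$ is an independent stable variable with $E[e^{-\lambda\Sigma}]=e^{-\lambda^\gamma}$. In particular $W$ has a positive density on $(0,\infty)$.

\begin{lemma}\label{L:g}
Let $\tilde g\ge0$ satisfy $\bE[\tilde g(W)]=1$. Suppose that the size of the first split has the same law under $\bP^{\tilde g(W)}$ and under $\bP^{W^{2-\alpha}}$. Then $\tilde g$ is almost everywhere equal to $g_*(z)=z^{2-\alpha}/\bE[W^{2-\alpha}]$.
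\end{lemma}

\begin{proof}
Let $\mathsf k$ and $T$ be the size and the time of the first split, and let $W_n$ be a sum of $n$ independent copies of $W$. Then $W$ has the law of $e^{-T/\gamma}W_{\mathsf k}$, with $T$, $\mathsf k$ and $(W_n)$ independent. The hypothesis says that $\tilde g$ and $g_*$ have the same expectation at $e^{-T/\gamma}W_n$, for every $n\ge2$.

For $\tau\ge0$, the variable $e^{\tau/\gamma}W_{\mathsf k}$ has the law of $W_N$, where $N\ge2$ is the number of descendants after time $\tau$ of $\mathsf k$ particles. Hence
$$
\bE[\tilde g(xW)]=\bE[g_*(xW)]<\infty\qquad(x\ge1).
$$

Put $\phi(z)=\tilde g(z)/z$, so that $\bE[\tilde g(xW)]=xE[\phi(xV^{1/\gamma}\Sigma)]$. Up to an explicit factor, this is the Laplace transform at $x^{-\gamma}$ of the function $s\mapsto s^{\alpha/\gamma-1}E[\phi(s^{1/\gamma}\Sigma)]$. A Laplace transform that is finite on $(0,1]$ determines the function. Comparing with $g_*$, we see that $x^\gamma E[\phi(x\Sigma)]$ is constant for almost every $x>0$.

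Let $\Phi(u)=e^{\gamma u}\phi(e^u)\ge0$. We have shown that $\Phi*\vartheta$ is a.e.\ constant, where $\vartheta$ is the density of $-\log\Sigma$ under the measure $\Sigma^{-\gamma}\cdot P$. This function is continuous, positive and integrable. Its Fourier transform is
$$
E[\Sigma^{-\gamma-is}]=\frac{\Gamma(2+is/\gamma)}{\Gamma(\alpha+is)}\neq0 .
$$
Let $\vartheta_0\ge0$ be continuous with compact support. It is bounded by a multiple of $\vartheta$, so $\Phi*\vartheta_0$ is bounded, and its convolution with $\vartheta$ is constant. By Wiener's theorem, a bounded function whose convolution with $\vartheta$ vanishes is zero. So $\Phi*\vartheta_0$ is constant for every $\vartheta_0$. Hence $\Phi$ is a.e.\ constant, and $\tilde g=g_*$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose first that $\pi=0$. All splits are binary, and the particle that splits is chosen uniformly and independently of the split times. The variable $Z_1$ is a function of these times. So the law of the ranked shape depends neither on $\psi$ nor on $g$. By \cite[Theorem 1]{bb}, $\Pi$ is a time-change of Kingman's coalescent. Any admissible $\La$ must have $\lambda_{3,3}=0$, and so is a multiple of $\delta_0$.

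Suppose next that $\psi$ and $g$ are as in the second case. By \eqref{gw}, the reduced tree has law $\bP^{W^{2-\alpha}}$, just as in Theorem \ref{T1}. So $\Pi$ is a time-change of the Beta$(2-\alpha,\alpha-1)$-coalescent.

Conversely, suppose that $\pi\ne0$ and that $\Pi$ is a time-change of a $\La$-coalescent. This coalescent then visits partitions with a finite number of blocks greater than one, so it comes down from infinity \cite{pitman}. Its merger sizes, read backwards, are the split sizes of the reduced tree. Proposition \ref{key} gives the form of $\psi$ and $\La$. By \eqref{gw} and Theorem \ref{T1}, the first split has the same law under $\bP^{\tilde g(W)}$ and under $\bP^{W^{2-\alpha}}$. Lemma \ref{L:g} then gives the form of $g$.

The last assertion holds because $z^{2-\alpha}e^{\theta z}$ is not constant.
\end{proof}

\section{Proof of Corollary \ref{C1}}

Take $\psi(u)=u^\alpha$. The reduced tree has law $\bP$, the variable $Z_1$ is a multiple of $W$, and $F(m)$ is the ranked vector of block frequencies of $\Pi$ after $m$ splits. The first statement thus follows from Theorem \ref{T1}.

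For the second, recall that $W$ has a positive density. For almost every $z$, the split sizes under $\bP(\cdot\,|W=z)$ satisfy \eqref{hist}, where $h_n(y)$ is the density of $W$ at $z$ given $Y_y=n$, divided by its unconditional density at $z$. By Proposition \ref{key}, the only possible coalescent is the Beta$(2-\alpha,\alpha-1)$-coalescent.

Let $\mathcal A$ be the Borel set of $z$ for which, given $W=z$, the first split has the law of the last merger of this coalescent. If $\mathcal A$ had positive measure, then a multiple of $\mathbf 1_{\mathcal A}$ would satisfy the hypothesis of Lemma \ref{L:g}. This is impossible, since $z^{2-\alpha}$ is strictly increasing. \qed

\begin{thebibliography}{99}

\bibitem{bb} J. Berestycki and N. Berestycki (2009). Kingman's coalescent and Brownian motion. arXiv:0904.1526.

\bibitem{bbs2} J. Berestycki, N. Berestycki and J. Schweinsberg (2007). Beta-coalescents and continuous stable random trees. \emph{Ann. Probab.} 35, 1835--1887.

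\bibitem{bbs1} J. Berestycki, N. Berestycki and J. Schweinsberg (2008). Small-time behavior of beta coalescents. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44, 214--238.

\bibitem{bg} J. Bertoin and C. Goldschmidt (2004). Dual random fragmentation and coagulation and an application to the genealogy of Yule processes. In \emph{Mathematics and Computer Science III}, 295--308.

\bibitem{seven} M. Birkner, J. Blath, M. Capaldo, A. Etheridge, M. M\"ohle, J. Schweinsberg and A. Wakolbinger (2005). Alpha-stable branching and beta-coalescents. \emph{Electron. J. Probab.} 10, 303--325.

\bibitem{bh} S. Bocharov and S. C. Harris (2026). Sample genealogies within a Brownian excursion. arXiv:2609.06291.

\bibitem{chen} K.-T. Chen (1958). Integration of paths: a faithful representation of paths by noncommutative formal power series. \emph{Trans. Amer. Math. Soc.} 89, 395--407.

\bibitem{cl} I. Chevyrev and T. Lyons (2016). Characteristic functions of measures on geometric rough paths. \emph{Ann. Probab.} 44, 4049--4082.

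\bibitem{dk} P. Donnelly and T. G. Kurtz (1999). Particle representations for measure-valued population models. \emph{Ann. Probab.} 27, 166--205.

\bibitem{duleg} T. Duquesne and J.-F. Le Gall (2002). \emph{Random Trees, L\'evy Processes and Spatial Branching Processes.} Ast\'erisque 281.

\bibitem{duleg2} T. Duquesne and J.-F. Le Gall (2005). Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} 131, 553--603.

\bibitem{fh} C. Foucart and O. H\'enard (2013). Stable continuous-state branching processes with immigration and Beta-Fleming-Viot processes with immigration. \emph{Electron. J. Probab.} 18. arXiv:1203.2494.

\bibitem{gp} A. Gnedin and J. Pitman (2006). Exchangeable Gibbs partitions and Stirling triangles. \emph{J. Math. Sci.} 138, 5674--5685.

\bibitem{hjp1} S. C. Harris, S. G. G. Johnston and J. C. Pardo (2024). Universality classes for the coalescent structure of heavy-tailed Galton--Watson trees. \emph{Ann. Probab.} 52(2).

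\bibitem{hjp2} S. C. Harris, S. G. G. Johnston and J. C. Pardo (2026). Behaviour near explosion in continuous-time Galton--Watson trees. arXiv:2610.01810.

\bibitem{henard} O. H\'enard (2015). The fixation line in the $\La$-coalescent. \emph{Ann. Appl. Probab.} 25, 3007--3032.

\bibitem{huillet} T. Huillet (2013). Pareto genealogies arising from a Poisson branching evolution model with selection. arXiv:1302.6029.

\bibitem{kp} A. E. Kyprianou and J. C. Pardo (2008). Continuous-state branching processes and self-similarity. \emph{J. Appl. Probab.} 45, 1140--1160.

\bibitem{pitman} J. Pitman (1999). Coalescents with multiple collisions. \emph{Ann. Probab.} 27, 1870--1902.

\bibitem{rivero} V. Rivero (2007). Recurrent extensions of self-similar Markov processes and Cram\'er's condition II. \emph{Bernoulli} 13. arXiv:0711.4442.

\bibitem{schw} J. Schweinsberg (2000). A necessary and sufficient condition for the $\La$-coalescent to come down from infinity. \emph{Electron. Comm. Probab.} 5, 1--11.

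\end{thebibliography}

\end{document}
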